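# A Short Proof of the Topological Invariance of Intersection Lattices in $\mathbb{CP}^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite set $\mathcal A^*$ of lines in $\mathbb{CP}^2$, write $M(\mathcal A^*)$ for the complement of their union and $L(\mathcal A^*)$ for the lattice of their intersections, ordered by reverse inclusion. Jiang and Yau used Waldhausen's theory of graph manifolds to show that the first determines the second. We prove this without any classification theorem for 3-manifolds. Outside one elementary family of arrangements, centralizers in the fundamental group at infinity recover the dual graph of the blown-up arrangement. This graph, with no weights on it, recovers the lattice.

---

**Main Theorem** (Jiang–Yau). *Up to isomorphism, $L(\mathcal A^*)$ is a topological invariant of $M(\mathcal A^*)$.*

We give a short proof. It uses three standard facts, each stated below: the shape of a neighborhood of a normal crossing curve, the action of a fundamental group on its Bass–Serre tree, and the first homology of $M(\mathcal A^*)$.

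Orlik and Solomon [10] computed the cohomology ring of the complement from the lattice. In the other direction, Falk [4] found arrangements with different lattices and homotopy equivalent complements. A proof of the main theorem must therefore use more than the homotopy type.

Jiang and Yau announced the theorem in [6] and gave the details in [7]. They pass to the boundary of a neighborhood of the arrangement. One theorem of Waldhausen [18] turns a homotopy equivalence of two such boundaries into a homeomorphism, and another [17] turns the homeomorphism into an isomorphism of weighted graphs. The lattice is then recovered from the weighted graph. Degenerate arrangements are separated from the rest in four cases, one of which uses Neumann's plumbing calculus [9]. The group of the boundary has since been studied by Cohen and Suciu [1]. Sigurðsson and Viu-Sos [16] recently used plumbing calculus to prove an analogous theorem for the boundary of the Milnor fiber.

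Our simplification is to discard the weights. The bare graph determines the lattice, and it can be read directly from the fundamental group of the boundary. Both theorems of Waldhausen then become unnecessary. A second centralizer computation replaces the four degenerate cases.

Several ingredients are borrowed. The division into two classes, Lemma 1, and the comparison of two exceptional arrangements come from [6]. Lemma 2 and Theorem 3 are a special case of a known argument about groups acting on trees; see Croke and Kleiner [2, Lemmas 3.5–3.7]. Theorem 4 is a version for abstract graphs of Shaw's theorem that a two-dimensional Bergman fan determines its matroid [14, Theorem 2.8]; see also [15]. The idea of studying the vertices that change type, and observation (i) in our proof, appear in Shaw's proof. We prove all of these statements here.

The precise statement is as follows.

**Main Theorem.** *For arbitrary line arrangements $\mathcal A_1^*$ and $\mathcal A_2^*$ in $\mathbb{CP}^2$, the existence of a homeomorphism $M(\mathcal A_1^*)\to M(\mathcal A_2^*)$ implies $L(\mathcal A_1^*)\cong L(\mathcal A_2^*)$.*

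As in [6], Falk's examples then give the following.

**Corollary.** *Two line arrangements can have complements that are homotopy equivalent without being homeomorphic.*

The converse of the main theorem was conjectured in [6] and disproved by Rybnikov [11].

Only the empty arrangement has compact complement, so we assume from now on that $\mathcal A^*=\{l_1,\dots,l_n\}$ with $n\ge1$. An intersection point is *double* if it lies on exactly two of the lines, and *multiple* otherwise. Following [6], we call $\mathcal A^*$ *exceptional* if some line carries fewer than three intersection points, and *nonexceptional* otherwise.

Blow up the multiple points. The preimage of the arrangement is a normal crossing curve $D=\bigcup D_v$ whose complement is $M(\mathcal A^*)$. Its components are spheres, and any two meet at most once. The dual graph $\Gamma=\Gamma(\mathcal A^*)$ has a vertex for each line and a vertex for each multiple point. A multiple point is adjacent to the lines through it, two lines are adjacent when they meet in a double point, and there are no other edges. This graph is connected. The degree $m_v$ of a point is its multiplicity, and that of a line is the number of intersection points on it. Thus $\mathcal A^*$ is nonexceptional exactly when every $m_v\ge3$.

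Let $U$ be the union of thin closed tubular neighborhoods of the $D_v$, given near each crossing $z_1z_2=0$ by $|z_1|\le\varepsilon$ and $|z_2|\le\varepsilon$. Put $K=K(\mathcal A^*)=\partial U$. We use the usual description of this neighborhood ([8]; see also [1, §2]).

- The set $U\setminus D$ is a collar $K\times[0,\infty)$, which approaches $D$ as the second coordinate tends to infinity.
- The manifold $K$ is a union of pieces $K_v\cong S^1\times\Sigma_v$, where $\Sigma_v$ is a sphere with $m_v$ holes. The *fiber* $S^1$ is a meridian of $D_v$.
- Two pieces meet exactly when their vertices are adjacent. They then share one boundary torus $|z_1|=|z_2|=\varepsilon$, and their fibers are the two coordinate circles of that torus.

In particular, $K$ is connected.

**Lemma 1.** *Homeomorphic complements $M(\mathcal A_1^*)$ and $M(\mathcal A_2^*)$ have isomorphic groups $\pi_1(K(\mathcal A_1^*))$ and $\pi_1(K(\mathcal A_2^*))$.*

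*Proof.* Identify the two complements, and consider the subcollars
$$W_t=K(\mathcal A_1^*)\times[t,\infty),\qquad W'_t=K(\mathcal A_2^*)\times[t,\infty).$$
Each has relatively compact complement, and any compact set misses $W_t$ and $W'_t$ for large $t$. So we can choose
$$W'_u\subset W_t\subset W'_s\subset W_r .$$
The inclusions $W'_u\subset W'_s$ and $W_t\subset W_r$ are homotopy equivalences. The map $\pi_1(W_t)\to\pi_1(W'_s)$ is surjective because of the first and injective because of the second. ∎

Now let $\mathcal A^*$ be nonexceptional, and put $G=\pi_1(K)$. For $m=m_v\ge3$, the group
$$\pi_1(\Sigma_v)=\langle\gamma_1,\dots,\gamma_m\mid\gamma_1\cdots\gamma_m=1\rangle$$
is free and nonabelian, and any two of the boundary classes $\gamma_i$ belong to a common free basis. In particular, the boundary tori are $\pi_1$-injective in the pieces.

We recall what Bass–Serre theory says in this situation [12, 13]. The preimages of the tori cut the universal cover of $K$ into parts whose dual graph is a tree $T$. The group $G$ acts on $T$ without inverting edges, and $T/G=\Gamma$. The stabilizer of a vertex or edge is a conjugate of the fundamental group of the corresponding piece or torus. The fixed set of an element of $G$ is a subtree or is empty. In the latter case the element translates along a unique invariant line, its *axis*.

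Thus a vertex $x$ of $T$ over $v$ has stabilizer $G_x\cong\mathbb Z\times\pi_1(\Sigma_v)$, whose center $Z_x$ is generated by the fiber. By the description of the tori,
$$\text{the stabilizer of an edge } xy \text{ is } Z_x\times Z_y. \tag{1}$$
The *star* of $x$ is the union of the edges at $x$. We write $C_G(g)$ for the centralizer of $g$.

**Lemma 2.** *Let $1\ne g\in G$. If $g\in Z_x$, then the fixed set of $g$ is the star of $x$, and $C_G(g)=G_x$. If $g$ lies in no $Z_x$, then $C_G(g)$ is abelian.*

*Proof.* We first show that an element fixing two different edges at $x$ lies in $Z_x$. The group $G_x/Z_x=\pi_1(\Sigma_v)$ permutes the edges at $x$ as it permutes the cosets $h\langle\gamma_i\rangle$. Suppose that a nontrivial element of this group fixes both $h\langle\gamma_i\rangle$ and $k\langle\gamma_j\rangle$, so that it equals $h\gamma_i^rh^{-1}=k\gamma_j^sk^{-1}$ with $r,s\neq0$. Abelianizing gives $i=j$ and $r=s$. Then $k^{-1}h$ commutes with $\gamma_i^r$ and so lies in $\langle\gamma_i\rangle$. Hence the two cosets coincide, as required.

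By (1), $Z_x\cap Z_y=1$ for adjacent $x$ and $y$. It follows that *no nontrivial element of $G$ fixes a path of three edges.*

Suppose $g\in Z_x$. By (1), $g$ fixes the star of $x$. It fixes nothing more, since a larger subtree contains a path of three edges. The group $C_G(g)$ preserves this fixed set and therefore fixes $x$. So $C_G(g)=G_x$.

Suppose $g$ lies in no $Z_x$. Then its fixed set is a single edge, a single vertex, or empty. In the first two cases $C_G(g)$ fixes a vertex $x$, because no edge is inverted. It is then the centralizer of a noncentral element of $G_x\cong\mathbb Z\times\pi_1(\Sigma_v)$, which is $\mathbb Z^2$. In the last case $C_G(g)$ preserves the axis of $g$. It acts there by translations, since a reflection does not commute with a nontrivial translation. This action is faithful because the axis contains a path of three edges. So $C_G(g)$ is cyclic. ∎

**Theorem 3.** *For a nonexceptional arrangement, the abstract group $G$ determines the graph $\Gamma$.*

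*Proof.* By Lemma 2, the groups $G_x$ are precisely the nonabelian centralizers of nontrivial elements of $G$. The group $G_x$ determines $x$, since its center $Z_x$ has the star of $x$ as fixed set. For the same reason, distinct vertices $x$ and $y$ are adjacent if and only if $Z_x\subset G_y$.

So $T$ can be built from $G$ alone. Its vertices are the nonabelian centralizers of nontrivial elements, and two of them are joined when one contains the center of the other. The action of $G$ is by conjugation, and $\Gamma=T/G$. ∎

By Lemma 1 and Theorem 3, nonexceptional arrangements with homeomorphic complements have isomorphic graphs. The isomorphism may send a point to a line. For example, the six lines joining four general points give the Petersen graph, which is vertex-transitive. The next theorem corrects for this and proves the main theorem for two nonexceptional arrangements. The involution in its proof is modeled on the standard Cremona transformation, which exchanges the vertices of a triangle with the opposite sides.

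**Theorem 4.** *If $\Gamma(\mathcal A_1^*)$ and $\Gamma(\mathcal A_2^*)$ are isomorphic as unweighted graphs, then $L(\mathcal A_1^*)\cong L(\mathcal A_2^*)$.*

*Proof.* Identify both graphs with one graph $\Gamma$, and let $P_i$ be the set of vertices that are points of $\mathcal A_i^*$. The pair $(\Gamma,P_i)$ determines $L(\mathcal A_i^*)$: the other vertices are the lines, and the edges between lines are the double points. So we may assume $P_1\ne P_2$, and it suffices to find an automorphism of $\Gamma$ carrying $P_1$ to $P_2$.

Put $A=P_1\setminus P_2$ and $B=P_2\setminus P_1$, and let $C$ be the set of vertices that are lines in both arrangements. Two points of the same arrangement are never adjacent. Hence the neighbors of a vertex of $A$ lie in $B\cup C$, those of a vertex of $B$ lie in $A\cup C$, and those of a vertex of $P_1\cap P_2$ lie in $C$. Every vertex of $P_1\cup P_2$ has degree at least three.

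Two lines of $\mathcal A_i^*$ meet exactly once, so they are adjacent if and only if they have no common neighbor in $P_i$. This gives three rules.

**(i)** *Two vertices of $A$ have exactly one common neighbor, and it lies in $B$. In particular, a vertex of $C$ has at most one neighbor in $A$.* Indeed, as nonadjacent lines of $\mathcal A_2^*$ they have a common neighbor in $P_2$, hence in $B$. As points of $\mathcal A_1^*$ they lie on no second common line.

**(ii)** *Vertices $b\in B$ and $c\in C$ are adjacent if and only if they have no common neighbor in $A$.* Indeed, both are lines of $\mathcal A_1^*$, and the neighbors of $b$ in $P_1$ lie in $A$.

**(iii)** *Two vertices of $C$ have a common neighbor in $A$ if and only if they have one in $B$.* Indeed, each condition says that they are nonadjacent and have no common neighbor in $P_1\cap P_2$.

Exchanging $A$ and $B$ gives the corresponding rules (i′) and (ii′).

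*Step 1. The sets $A$, $B$, $C$ are nonempty.* If $B$ were empty, then $A$ would contain a vertex, and two of its neighbors would violate (iii). So $B\neq\varnothing$, and likewise $A\ne\varnothing$.

Suppose $C=\varnothing$. Then $P_1\cap P_2=\varnothing$, the lines of $\mathcal A_1^*$ are the elements of $B$, and $A$ is the set of all their intersection points. Each line carries at least three of these points. By (i), the line through any two points of $A$ belongs to $\mathcal A_1^*$.

Choose two lines, and on each choose two points of $A$ other than their common point. In suitable affine coordinates these four points are $(0,0),(1,0),(0,1),(1,1)$. Then $\mathcal A_1^*$ contains the sides and diagonals of this square, and hence the line at infinity. It therefore contains the vertical line and the line of slope one through every affine point of $A$. Consequently
$$(k,0)\in A\ \Longrightarrow\ (k+1,1)\in A\ \Longrightarrow\ (k+1,0)\in A .$$
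This is impossible, since $A$ is finite.

*Step 2. Every $c\in C$ has a neighbor in $A$ and a neighbor in $B$.* Suppose $c$ has none in $A$. By (ii) it is adjacent to all of $B$, so $B=\{b\}$ by (i′). Take $a\in A$. It has at least two neighbors $c_1,c_2\in C$, and by (iii) both are adjacent to $b$. Rule (ii), applied to $b$ and $c_1$, shows that $a$ is not adjacent to $b$. Now $a$ and $c$ are nonadjacent and have no common neighbor in $B$, contrary to (ii′). The other assertion is symmetric.

*Step 3. The automorphism.* By Step 2, (i) and (i′), each $c\in C$ has a unique neighbor $\alpha(c)\in A$ and a unique neighbor $\beta(c)\in B$. Rules (ii) and (ii′) now say that
$$\begin{aligned}&\beta(c)\text{ is the only vertex of }B\text{ not adjacent to }\alpha(c),\\ &\alpha(c)\text{ is the only vertex of }A\text{ not adjacent to }\beta(c).\end{aligned}\tag{2}$$
So $\alpha(c)$ and $\beta(c)$ determine each other.

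Every $a\in A$ has the form $\alpha(c)$. Otherwise $a$ has at least three neighbors in $B$. For any $c\in C$, at least two of these are also adjacent to $\alpha(c)$ by (2), and this contradicts (i). Likewise every $b\in B$ has the form $\beta(c)$.

There is therefore a well-defined involution $\sigma$ of the vertices that exchanges $\alpha(c)$ with $\beta(c)$ for each $c\in C$ and fixes everything outside $A\cup B$. It fixes the edges that miss $A\cup B$, and it exchanges the edges $\{c,\alpha(c)\}$ and $\{c,\beta(c)\}$. By (2), the remaining edges are exactly the pairs $\{a,b\}$ with $a\in A$, $b\in B$ and $b\ne\sigma(a)$, and $\sigma$ permutes these. So $\sigma$ is an automorphism of $\Gamma$ with $\sigma(P_1)=P_2$. ∎

We turn to the exceptional arrangements. Send a line with fewer than three intersection points to infinity. In suitable coordinates the other lines are $p$ vertical and $q$ horizontal lines, with $p,q\ge0$. Hence
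$$M(\mathcal A^*)=(\mathbb C\setminus\{p\text{ points}\})\times(\mathbb C\setminus\{q\text{ points}\}).\tag{3}$$
The first and second Betti numbers are $p+q$ and $pq$. They determine the unordered pair $\{p,q\}$, which determines the lattice. This proves the main theorem for two exceptional arrangements.

It remains to show that an exceptional and a nonexceptional arrangement never have homeomorphic complements. The fundamental group of (3) is a product of two free groups, so the next lemma suffices. Arrangements whose groups are products of free groups are studied in general in [5] and [3].

**Lemma 5.** *If $\mathcal A^*$ is nonexceptional, then $\pi_1(M(\mathcal A^*))$ is not a direct product of two free groups, even when trivial factors are allowed.*

*Proof.* Write $M=M(\mathcal A^*)$. Recall that $H_1(M;\mathbb Z)$ is generated by the meridians $e_1,\dots,e_n$ of the lines, subject only to $e_1+\dots+e_n=0$. Let $g_i\in\pi_1(M)$ be represented by the fiber of the piece $K_{l_i}$. Its homology class is $e_i\neq0$.

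The centralizer of $g_i$ contains the image of $\pi_1(K_{l_i})$. So its image in $H_1(M)$ contains $e_i$ and the fiber classes of all adjacent pieces. The fiber class of a line $l_j$ is $e_j$. The fiber of a multiple point $z$ is a small circle around $z$ in a general line through $z$, so its class is $\sum_{l_j\ni z}e_j$. Hence the image of the centralizer contains
$$\sum_{j\ne i,\ l_j\ni z}e_j$$
for every intersection point $z$ on $l_i$. There are at least three such classes. They are linearly independent, being sums over disjoint nonempty subsets of the basis $\{e_j\}_{j\ne i}$. Thus *the centralizer of $g_i$ cannot be generated by two elements.*

Suppose $\pi_1(M)=F\times F'$ with $F$ and $F'$ free. An element with both coordinates nontrivial has centralizer $\mathbb Z^2$, so each $g_i$ lies in $F$ or in $F'$. Say $g_1\in F$. Projecting the relation $\sum e_i=0$ to the summand $H_1(F)$ gives $\sum_{g_i\in F}e_i=0$. No proper nonempty subset of the $e_i$ sums to zero, so every $g_i$ lies in $F$. Since the $e_i$ generate $H_1(M)$, we get $H_1(F')=0$ and hence $F'=1$. But then $g_1$ is a nontrivial element of a free group, and its centralizer is cyclic. This is a contradiction. ∎

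The proof of the main theorem is complete.
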